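\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\CPDL}{\mathsf{CPDL}}
\newcommand{\IPDL}{\mathsf{IPDL}}
\newcommand{\ICPDL}{\mathsf{ICPDL}}
\newcommand{\UNTC}{\mathsf{UNTC}}
\newcommand{\Voc}{\mathsf{Voc}}
\newcommand{\Pat}{\mathsf{Pat}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Ops}{\mathcal{O}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\conv}[1]{{#1}^{\smile}}
\newcommand{\od}{\bar d}
\renewcommand{\phi}{\varphi}

\title{Lyndon Interpolation for PDL with Intersection and Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
$\ICPDL$ is propositional dynamic logic with intersection and converse of programs.
We prove that it has the Lyndon Interpolation Property, with polarities tracked for atomic programs as well as for propositional variables.
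The same holds for $\PDL$ with any selection of converse, intersection and loop, and for unary negation logic with transitive closure.
For $\PDL$ and Converse $\PDL$, exponentially many distinct subexpressions suffice for an interpolant.
We also show that deterministic $\PDL$ has Craig interpolation, and that it loses this property when converse is added.

The proof is semantic. It eliminates pairs of types, and rests on the fact that the finite graphs witnessing a program can be filtered by any monadic second-order condition without leaving the language of programs.
\end{abstract}

\section{Introduction}

Propositional Dynamic Logic ($\PDL$), due to Fischer \& Ladner~\cite{FL}, is the modal logic whose modalities are regular expressions over atomic programs and tests.
Its best-known extensions add operations on programs: converse ($\CPDL$), intersection ($\IPDL$), or both ($\ICPDL$).
With intersection the tree model property is lost, but satisfiability remains decidable~\cite{GLL}.
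It still does when arbitrary conjunctive queries and the universal program are allowed. This gives a logic as expressive as $\UNTC$, the unary negation fragment of first-order logic with transitive closure~\cite{FF}.

A \emph{Craig interpolant} for a valid implication $\phi\to\psi$ is a formula $\theta$ that uses only symbols common to $\phi$ and $\psi$ and makes $\phi\to\theta$ and $\theta\to\psi$ valid.
It is a \emph{Lyndon interpolant} if every symbol occurring positively (negatively) in $\theta$ occurs positively (negatively) in both $\phi$ and $\psi$.
Craig interpolation for $\PDL$ was established by Borzechowski et al.~\cite{B26}, building on~\cite{B88}.
Kloibhofer, Trucco Dalmas \& Venema~\cite{KTV} extended it to $\CPDL$, and asked about $\PDL$ with intersection and about deterministic $\PDL$.

We strengthen their theorem and settle interpolation for both of these logics.
\begin{enumerate}
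\item $\PDL$ with any selection of converse, intersection and loop has Lyndon interpolation for atomic programs and variables. So does $\PDL$ with the universal program and any set of operations defined by conjunctive queries (Theorem~\ref{t:main}), and so does $\UNTC$ (Corollary~\ref{c:untc}).
\item In $\PDL$ and $\CPDL$ there are Lyndon interpolants with $2^{O(n)}$ distinct subexpressions, where $n$ is the length of the implication (Theorem~\ref{t:size}).
\item Deterministic $\PDL$ has Craig interpolation, but deterministic $\CPDL$ does not (Theorems~\ref{t:det} and~\ref{t:fail}).
\end{enumerate}

We use no proof system, and we do not rely on the interpolation theorems of~\cite{B26,KTV}.
A diamond formula is true when one of a family of finite graphs, its \emph{patterns}, maps into the model.
We attach to each of $\phi$ and $\neg\psi$ a finite set of \emph{types}, fine enough that gluing structures at points of equal type never violates a box formula.
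The logic itself can then say that the shared part of a correctly typed pattern is present.
Either this statement separates a type of $\phi$ from a type of $\neg\psi$, or the pattern can be typed for both formulas at once.
In the first case we obtain a piece of the interpolant, and in the second a piece of a model of $\phi\wedge\neg\psi$.

\smallskip\noindent
\textit{Related work.}
The closest results are those of~\cite{B26,KTV}, which use cyclic proofs and give Craig interpolants.
Our formulas $\eta_{s,\delta}$ are built from the types of one side only, while the other side enters through tests. This is a semantic counterpart of Borzechowski's quasi-tableau~\cite{B88}.
Tests cannot be avoided, by a result of Gattinger~\cite{Gat}.
Lyndon interpolation is known for the modal $\mu$-calculus~\cite{AL} and for multi-modal logics with converse but no iteration~\cite{Lyon}.
Craig interpolation is known for unary negation logic~\cite{tCS13} and its fixpoint extension~\cite{BCV15}; neither result puts the interpolant in $\UNTC$.
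We know of no earlier interpolation theorem for $\IPDL$, $\ICPDL$ or $\UNTC$, nor of a Lyndon theorem for $\PDL$.

Several ingredients are borrowed.
Type elimination is due to Pratt~\cite{Pratt}, and interpolants are extracted from elimination procedures in~\cite{BCV16,JKW}.
Patterns are the usual graph semantics of relational terms, see~\cite{BP}.
Classifying points by their behaviour under gluing is an idea from the theory of homomorphism-closed classes~\cite{HN,BKR}.

\section{Extensions of PDL}

\subsection{Syntax}

We fix infinite sets of \emph{letters} (propositional variables) and \emph{actions} (atomic programs), together called \emph{symbols}.

\begin{definition}
An $n$-ary \emph{operation} $F$ consists of a finite set of nodes, a source node $i$, a target node $o$, and $n$ pairs of nodes $(u_1,v_1),\dots,(u_n,v_n)$ called \emph{slots}.
Every node other than $i$ and $o$ must occur in a slot.
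For a set $\Ops$ of operations, the formulas and programs of $\PDL(\Ops)$ are
\begin{align*}
\phi &::= p \mid \top \mid \bot \mid \neg\phi \mid \phi\wedge\phi \mid \phi\vee\phi \mid \dia{\alpha}\phi\\
\alpha &::= a \mid \phi? \mid \alpha;\alpha \mid \alpha\cup\alpha \mid \alpha^* \mid F(\alpha,\dots,\alpha) \qquad (F\in\Ops).
\end{align*}
\end{definition}

We write $[\alpha]\phi$ for $\neg\dia\alpha\neg\phi$, $1$ for $\top?$ and $0$ for $\bot?$.
Composition is the operation with slots $(i,m),(m,o)$.
\emph{Converse} $\conv\alpha$ has the slot $(o,i)$, and \emph{intersection} $\alpha\cap\beta$ has the slot $(i,o)$ twice.
The operation $\lp(\alpha)$ has $i=o$ and the slot $(i,i)$.
The \emph{universal program} $\U$ has $i\ne o$ and no slots.
We call $\Ops$ \emph{admissible} if
\[
\Ops\subseteq\{{}^\smile,\cap,\lp\}\qquad\text{or}\qquad \U\in\Ops .
\]

An occurrence of a symbol or subformula, possibly inside a test, is \emph{positive} if it lies under an even number of negations, and \emph{negative} otherwise.
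The sets of symbols with a positive and with a negative occurrence in $\phi$ are $\Voc^+(\phi)$ and $\Voc^-(\phi)$, and $\Voc(\phi)$ is their union.
As in~\cite{KTV}, $a$ and $\conv a$ involve the same symbol.

\subsection{Semantics}

A \emph{model}, or \emph{structure}, is a nonempty set of points with a set of \emph{facts} $p(x)$ and $a(x,y)$; the latter are \emph{edges}.
It is \emph{over} $\Sigma$ if its facts use only symbols from $\Sigma$.
Truth of formulas and the relations $R_\alpha$ are defined as usual.
The relation of $F(\alpha_1,\dots,\alpha_n)$ consists of the pairs $(f(i),f(o))$, where $f$ maps the nodes of $F$ to points and $(f(u_j),f(v_j))\in R_{\alpha_j}$ for all $j$.
We write $\phi\models\psi$ if $\phi\to\psi$ is true at all points of all models.

A \emph{homomorphism} is a map that preserves facts.
For structures $A$ and $B$ with one distinguished point each, their \emph{gluing} $A\oplus B$ is the disjoint union with these two points identified.
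We write $A\oplus_x B$ to indicate that the point of $A$ is $x$.

Until the end of Section~\ref{s:correct} we fix an admissible $\Ops$, and formulas and programs are those of $\PDL(\Ops)$ unless stated otherwise.

\begin{definition}
Let $\sigma$ be a set of symbols. A point $y$ is \emph{$\sigma$-visible} from $x$
\begin{itemize}
\item always, if $\U\in\Ops$;
\item if a path of $\sigma$-edges, taken in either direction, leads from $x$ to $y$, in case $\Ops$ contains converse but not $\U$;
\item if a directed path of $\sigma$-edges leads from $x$ to $y$, in the remaining case.
\end{itemize}
Paths may be empty, and we omit $\sigma$ if it contains all symbols.
A set is \emph{$\sigma$-closed} if it contains every point that is $\sigma$-visible from one of its members.
\end{definition}

\section{Patterns}

A program is \emph{flat} if all its tests are of the form $p?$, $1$ or $0$.
A \emph{graph} is a finite structure with a source $i$ and a target $o$, taken up to isomorphism.
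For graphs $G_1,\dots,G_n$ we form $F(G_1,\dots,G_n)$ from the disjoint union of the $G_j$ and the nodes of $F$, by identifying the source of $G_j$ with $u_j$ and its target with $v_j$.
Its source and target are those of $F$.

\begin{definition}
The set $\Pat(\alpha)$ of \emph{patterns} of a flat program is defined as follows.
The program $0$ has no patterns.
The only pattern of $1$ is a single point without facts, that of $p?$ is a single point with the fact $p$, and that of $a$ consists of two points and the edge $a(i,o)$. Further,
\begin{gather*}
\Pat(\alpha\cup\beta)=\Pat(\alpha)\cup\Pat(\beta),\qquad
\Pat(\alpha^*)=\textstyle\bigcup_{n\geq 0}\Pat(\alpha^n),\\
\Pat(F(\alpha_1,\dots,\alpha_n))=\{F(G_1,\dots,G_n)\mid G_j\in\Pat(\alpha_j)\},
\end{gather*}
where $\alpha^0=1$ and the last clause includes composition.
\end{definition}

The following is a direct induction on $\alpha$.

\begin{lemma}\label{l:pat}
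Let $\alpha$ be flat. Then $(x,y)\in R_\alpha$ in $M$ iff some $G\in\Pat(\alpha)$ has a homomorphism to $M$ with $i\mapsto x$ and $o\mapsto y$.
Moreover, every point of a pattern is visible from its source.
\end{lemma}

We use the composition theorem for monadic second-order logic (MSO), see~\cite[Chapter~5]{CE}.
Fix a finite signature and a number $k$.
For finite structures with $m$ distinguished points, let $\equiv_k$ denote agreement on all MSO formulas of quantifier rank at most $k$.
The theorem says that $\equiv_k$ has finitely many classes, and that it is preserved by disjoint union and by identifying, reordering or forgetting distinguished points.
In particular $\equiv_k$ is a congruence for gluing and for every operation $F$.

\begin{lemma}[Restriction]\label{l:restr}
Let $\alpha$ be a flat program over a finite signature, and let $K$ be an MSO-definable class of graphs over that signature.
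There is a flat program whose set of patterns is $\Pat(\alpha)\cap K$.
\end{lemma}
\begin{proof}
For some $k$, the class $K$ is a union of $\equiv_k$-classes.
So it suffices to find, for each class $e$, a flat $\alpha_e$ with $\Pat(\alpha_e)=\Pat(\alpha)\cap e$. We use induction on $\alpha$.
For actions and tests, $\alpha_e$ is $\alpha$ or $0$.
Put $(\alpha\cup\beta)_e=\alpha_e\cup\beta_e$.
For $F(\alpha_1,\dots,\alpha_n)$ take the union of the programs $F((\alpha_1)_{e_1},\dots,(\alpha_n)_{e_n})$ over the tuples of classes that $F$ sends to $e$.
Finally, the classes form a finite monoid under composition, so the words $e_1\cdots e_n$ with product $e$ form a regular language.
Substituting $\alpha_{e'}$ for each $e'$ in a regular expression for this language gives $(\alpha^*)_e$.
\qed
\end{proof}

For a graph $G$ and a set $\sigma$ of symbols, let $G^\sigma$ be obtained by deleting all facts with symbols outside $\sigma$, and then all points not visible from the source.

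\begin{lemma}[Erasure]\label{l:erase}
For every flat $\beta$ and every $\sigma$ there is a negation-free formula $\eta$ over $\sigma$ with the following property:
$\eta$ is true at $x$ in $M$ iff for some $G\in\Pat(\beta)$ there is a homomorphism $G^\sigma\to M$ with $i\mapsto x$.
\end{lemma}
\begin{proof}
Suppose $\U\in\Ops$. In $\beta$, replace the actions outside $\sigma$ by $\U$ and the tests of letters outside $\sigma$ by $1$.
The resulting program $\beta'$ has exactly the graphs $G^\sigma$ as its patterns, so $\eta=\dia{\beta'}\top$ works.
The other cases are treated in Appendix~\ref{a:erase}.
\qed
\end{proof}

\section{Types}\label{s:types}

In this section we fix a formula $\chi$ and a finite signature $\Sigma\supseteq\Voc(\chi)$.
Let $\Cl$ consist of the subformulas of $\chi$, including those inside tests, and their negations.
A subformula is \emph{positive} (\emph{negative}) if it has such an occurrence in $\chi$; it may be both.
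It is \emph{basic} if it is a letter or a diamond formula.

Take a set $Q$ of fresh letters $q_\tau$ for $\tau\in\Cl$.
For a model $M$ over $\Sigma$, let $M^\chi$ be its expansion in which $q_\tau$ holds exactly where $\tau$ is true.
To each basic $\delta$ we assign a flat program $\delta^\flat$.
We put $p^\flat=p?$, and obtain $(\dia\alpha\tau)^\flat$ from $\alpha;\tau?$ by replacing each outermost test $\rho?$ with $q_\rho?$.
Thus $\delta$ is true at $x$ in $M$ iff $\dia{\delta^\flat}\top$ is true at $x$ in $M^\chi$.
If $\delta$ is positive (negative), then the $\Sigma$-symbols of $\delta^\flat$ lie in $\Voc^+(\chi)$ (in $\Voc^-(\chi)$), and the formulas $\rho$ above are positive (negative).

\subsection{Safety and coherence}

A structure over $\Sigma\cup Q$ is \emph{unsafe} if $q_{\neg\delta}\wedge\dia{\delta^\flat}\top$ holds at some point, for some negative basic $\delta$. Otherwise it is \emph{safe}.
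Every $M^\chi$ is safe. The definition and Lemma~\ref{l:pat} give:
\begin{description}
\item[(S1)] If $A$ is unsafe and has a homomorphism to $B$, then $B$ is unsafe.
\item[(S2)] Every unsafe structure has a finite unsafe substructure.
\item[(S3)] Being unsafe is expressed by an MSO sentence, say of rank $k$.
\item[(S4)] Being unsafe depends only on the facts with symbols in $\Voc^-(\chi)\cup Q$.
\end{description}

\begin{definition}
The \emph{conflict set} $\kappa(A,x)$ is the class of finite pointed structures $C$ over $\Sigma\cup Q$ such that $A\oplus_x C$ is unsafe.
The \emph{type} of a point $x$ in a model $M$ over $\Sigma$ is
\[
\tp(M,x)=\big(\{\tau\in\Cl\mid \tau\text{ is true at }x\},\ \kappa(M^\chi,x)\big).
\]
We let $T$ be the set of types of points of models, and write $s=(c_s,\kappa_s)$ for $s\in T$.
The \emph{demands} of $s$ are the positive basic formulas in $c_s$.
\end{definition}

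For finite $A$, the class $\kappa(A,x)$ is a union of $\equiv_k$-classes, by (S3) and the composition theorem.
For arbitrary $A$ it is, by (S1) and (S2), the directed union of the classes $\kappa(A_0,x)$ for finite substructures $A_0\ni x$, and hence equal to one of them.
So $T$ is finite, and for each $s\in T$ we can fix a finite pointed structure $P_s$ with $\kappa(P_s)=\kappa_s$.
Conditions (S1) and (S2) also give a replacement principle:
\begin{description}
\item[(R)] If $\kappa(A)\subseteq\kappa(B)$ and $A\oplus C$ is unsafe, then $B\oplus C$ is unsafe. Here $C$ may be infinite.
\end{description}

\begin{definition}
Let $G$ be a structure over $\Sigma$ and $\lambda$ a partial map from its points to $T$.
We obtain $G^\lambda$ by adding the facts $q_\tau(v)$ for $\tau\in c_{\lambda(v)}$.
If $G$ is finite and $\lambda$ is total, we call $(G,\lambda)$ a \emph{typed structure}, and form $\widehat G$ by gluing a copy of $P_{\lambda(v)}$ to $G^\lambda$ at every point $v$.
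The typed structure is \emph{coherent} if $\kappa(\widehat G,v)\subseteq\kappa_{\lambda(v)}$ for all $v\in G$.
\end{definition}

\begin{lemma}\label{l:coh}
\begin{enumerate}
\item If $G$ is finite and $h:G\to M$ preserves the facts with symbols in $\Voc^-(\chi)$, then $G$ is coherent under $\lambda(v)=\tp(M,h(v))$.
\item If $(G,\lambda)$ is coherent, then $G^\lambda$ is safe.
\item Gluing two coherent typed structures at points of the same type gives a coherent typed structure.
\item Coherence is MSO-definable, when types are regarded as letters.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (S4) we may delete the other facts from $G$, so that $h$ is a homomorphism $G^\lambda\to M^\chi$.
Let $\widehat G\oplus_v C$ be unsafe.
Replace the attached structures $P_{\lambda(u)}$, one at a time, by copies of $(M^\chi,h(u))$.
The result is unsafe by (R), and it has a homomorphism to $M^\chi\oplus_{h(v)}C$.
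Hence $C\in\kappa_{\lambda(v)}$.

(2) Since each $M^\chi$ is safe, no $\kappa_s$ contains the one-point structure without facts.
So $\widehat G$ is safe, and therefore so is $G^\lambda$.

(3) Let $G$ be the gluing of $G_1$ and $G_2$ at a point $w$ of type $s$, and let $v\in G_1$; the case $v\in G_2$ is symmetric.
We get $\widehat G$ from $\widehat G_1$ by replacing the copy of $P_s$ at $w$ with $(\widehat G_2,w)$, and $\kappa(\widehat G_2,w)\subseteq\kappa(P_s)$.
By (R), if $\widehat G\oplus_v C$ is unsafe, then so is $\widehat G_1\oplus_v C$, and then $C\in\kappa_{\lambda(v)}$.

(4) Coherence says that $\widehat G\oplus_v C$ is safe for every $v$ and every $C\notin\kappa_{\lambda(v)}$.
It suffices to consider one $C$ from each $\equiv_k$-class.
There is then a number $m$, independent of $G$, such that the points of $\widehat G\oplus_v C$ can be coded as pairs $(u,j)$ with $u\in G$ and $j\le m$.
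For fixed $j$, the domain and the facts are defined by quantifier-free formulas from the facts of $G$, the types and $v$.
Replacing each set variable by $m$ set variables, and each point quantifier by $m$ cases, translates the sentence of (S3) into an MSO formula about $(G,\lambda,v)$.
\qed
\end{proof}

\begin{lemma}[Truth Lemma]\label{l:truth}
Let $A$ be a model over $\Sigma$, let $D$ be a $\Voc^-(\chi)$-closed set of points, and let $\lambda:D\to T$. Suppose that
\begin{enumerate}
\item[(a)] the substructure of $A^\lambda$ induced on $D$ is safe, and
\item[(b)] $\dia{\delta^\flat}\top$ holds at $x$ in $A^\lambda$ whenever $x\in D$ and $\delta$ is a demand of $\lambda(x)$.
\end{enumerate}
Then $\chi$ is true in $A$ at every $x\in D$ with $\chi\in c_{\lambda(x)}$.
\end{lemma}
\begin{proof}
We prove two statements for all $x\in D$, by simultaneous induction on subformulas $\tau$.
If $\tau$ is positive and $\tau\in c_{\lambda(x)}$, then $\tau$ is true at $x$.
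If $\tau$ is negative and true at $x$, then $\tau\in c_{\lambda(x)}$.
The Boolean cases hold because $c_{\lambda(x)}$ is the set of members of $\Cl$ true at some point of some model.

Let $\delta$ be a demand of $\lambda(x)$.
By (b), a pattern of $\delta^\flat$ maps to $A^\lambda$ with $i\mapsto x$.
Its facts $q_\rho(v)$ concern positive proper subformulas of $\delta$.
By induction the same map is a homomorphism to $A^\chi$, so $\delta$ is true at $x$.

Let $\delta$ be negative, basic and true at $x$.
Then a pattern of $\delta^\flat$ maps to $A^\chi$ with $i\mapsto x$.
All its points are $\Voc^-(\chi)$-visible from its source, so its image lies in $D$.
Its facts $q_\rho(v)$ concern negative proper subformulas, so by induction the map is a homomorphism to $A^\lambda$.
By (a), $\neg\delta\notin c_{\lambda(x)}$, that is, $\delta\in c_{\lambda(x)}$.
\qed
\end{proof}

\subsection{Blocks}

\begin{definition}
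Let $\delta$ be a demand of $s$.
An \emph{$(s,\delta)$-block} is a coherent typed graph $(G,\lambda)$ with $\lambda(i)=s$ such that $G$ arises from a pattern $G_0$ of $\delta^\flat$ by deleting the $Q$-facts, and all facts of $G_0$ are facts of $G^\lambda$.
\end{definition}

\begin{lemma}\label{l:block}
Let $\delta$ be a demand of $s$.
\begin{enumerate}
\item If $\tp(M,x)=s$, there are an $(s,\delta)$-block $(G,\lambda)$ and a homomorphism $h:G\to M$ with $h(i)=x$ and $\lambda(v)=\tp(M,h(v))$ for all $v$.
\item Let $\sigma\subseteq\Sigma$, and regard the types as fresh letters.
There is a negation-free formula $\eta_{s,\delta}$ over $\sigma\cup T$ that is true at a point $y$ of a model $N$ iff there are an $(s,\delta)$-block $(G,\lambda)$ and a homomorphism $g:G^\sigma\to N$ such that $g(i)=y$ and the letter $\lambda(v)$ holds at $g(v)$ for all $v\in G^\sigma$.
\end{enumerate}
\end{lemma}
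\begin{proof}
(1) Take a pattern of $\delta^\flat$ that maps to $M^\chi$ with $i\mapsto x$, and apply Lemma~\ref{l:coh}(1).

(2) Let $\pi=\bigcup_{t\in T}t?$.
Working from the inside out, replace every subprogram $\beta$ of $\delta^\flat$, including $\delta^\flat$ itself, by $\pi;\beta;\pi$.
By induction, every pattern of the new program is a pattern of $\delta^\flat$ with type letters added.
Conversely, every way of adding exactly one type letter to each point of a pattern of $\delta^\flat$ gives a pattern of the new program.
(Here we use that each node of an operation is its source, its target or part of a slot.)

Now apply Lemma~\ref{l:restr} to the following condition: each point $v$ carries exactly one type $\lambda(v)$; the source carries $s$; a fact $q_\tau(v)$ occurs only if $\tau\in c_{\lambda(v)}$; and the $\Sigma$-facts together with $\lambda$ form a coherent typed structure.
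It is MSO-definable by Lemma~\ref{l:coh}(4).
Up to $Q$-facts, the patterns of the resulting program are exactly the $(s,\delta)$-blocks.
Lemma~\ref{l:erase}, applied to $\sigma\cup T$, gives $\eta_{s,\delta}$.
\qed
\end{proof}

\section{Interpolation}\label{s:itp}

\begin{theorem}[Lyndon Interpolation]\label{t:main}
Let $\Ops$ be admissible, and let $\phi\models\psi$ be formulas of $\PDL(\Ops)$.
There is a formula $\theta$ of $\PDL(\Ops)$ with $\phi\models\theta$, $\theta\models\psi$,
\[
\Voc^+(\theta)\subseteq\Voc^+(\phi)\cap\Voc^+(\psi)
\quad\text{and}\quad
\Voc^-(\theta)\subseteq\Voc^-(\phi)\cap\Voc^-(\psi).
\]
In particular this holds for $\PDL$, $\CPDL$, $\IPDL$ and $\ICPDL$.
\end{theorem}

The main theorem of~\cite{KTV} is the case $\Ops=\{{}^\smile\}$ with polarities ignored.

\begin{corollary}[Beth Definability]
Let $\Ops$ be admissible, and let $p_0,p_1$ be fresh.
If $\phi(p_0)\wedge\phi(p_1)\models p_0\leftrightarrow p_1$, then $\phi(p)\models p\leftrightarrow\theta$ for some $\theta$ over $\Voc(\phi)\setminus\{p\}$.
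\end{corollary}
\begin{proof}
Take an interpolant for $\phi(p_0)\wedge p_0\models\phi(p_1)\to p_1$.
\qed
\end{proof}

\begin{corollary}[Monotonicity]
Let $\Ops$ be admissible.
If enlarging the interpretation of a symbol $z$ always preserves the truth of $\phi$, then $\phi$ is equivalent to a formula without negative occurrences of $z$.
\end{corollary}
\begin{proof}
Let $z'$ be fresh, and write $z+z'$ for $z\vee z'$ or $z\cup z'$, as appropriate.
Obtain $\phi'$ from $\phi$ by replacing the positive occurrences of $z$ with $z+z'$ and the negative ones with $z'$.
Then $\phi\models\phi[z+z'/z]\models\phi'$.
A Lyndon interpolant $\theta$ for $\phi\models\phi'$ contains neither $z'$ nor a negative $z$.
Substituting $z$ for $z'$ in $\theta\models\phi'$ gives $\theta\models\phi$.
\qed
\end{proof}

The logic $\UNTC$~\cite{FF} is built from relational atoms and equalities by $\wedge$, $\vee$, $\exists$, negation of formulas with at most one free variable, and transitive closure of formulas with two free variables and no parameters.

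\begin{corollary}\label{c:untc}
Over any relational signature, every valid implication $\phi(x)\to\psi(x)$ of $\UNTC$ has a Lyndon interpolant $\theta(x)$ in $\UNTC$.
\end{corollary}
\begin{proof}
First let all symbols be unary or binary, and let $\Ops$ be the set of all operations.
The standard translation takes $\PDL(\Ops)$ into $\UNTC$.
Conversely, as in~\cite{FF}, write a formula with free variables among $x,y$ as a disjunction of existentially quantified conjunctions of atoms, equalities, negated formulas and transitive closures.
By induction, each disjunct is defined by an operation applied to actions, copies of $1$, tests and programs $\gamma;\gamma^*$.
Both translations preserve polarities, so Theorem~\ref{t:main} applies.

For higher arities, let operations also carry atoms on their nodes, which become facts of their patterns.
Slots filled with $1$ keep every node in a slot.
In the proof of Lemma~\ref{l:erase} for $\U\in\Ops$, also delete the atoms with symbols outside $\sigma$.
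As all points are visible, no other step in the proof of Theorem~\ref{t:main} refers to the arity of facts.
\qed
\end{proof}

\begin{theorem}[Size]\label{t:size}
For $\PDL$ and $\CPDL$, the formula $\theta$ of Theorem~\ref{t:main} can be chosen with $2^{O(|\phi|+|\psi|)}$ distinct subformulas and subprograms.
\end{theorem}

Theorem~\ref{t:size} is proved in Appendix~\ref{a:size}. We now construct the interpolant of Theorem~\ref{t:main}.

\subsubsection{Eliminating pairs of types}
Put $\phi_l=\phi$, $\phi_r=\neg\psi$ and $\Sigma=\Voc(\phi)\cup\Voc(\psi)$.
We let $d$ range over $\{l,r\}$ and write $\od$ for the other side.
Section~\ref{s:types}, applied to $\phi_d$, gives a set $T_d$ of \emph{$d$-types}; we regard $T_l$ and $T_r$ as disjoint.
Let
\[
\sigma_d=\Voc^+(\phi_d)\cap\Voc^-(\phi_{\od}).
\]
A \emph{$d$-formula} is a formula whose positive symbols lie in $\sigma_d$ and whose negative symbols lie in $\sigma_{\od}$.
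The negation of a $d$-formula is a $\od$-formula.
The $l$-formulas are exactly those that meet the vocabulary conditions of Theorem~\ref{t:main}.

We maintain a set $Z\subseteq T_l\times T_r$, initially the full product.
For each pair $(s,t)\notin Z$ we keep a \emph{separator} $\theta_{s,t}$.
This is an $l$-formula that is true at all points of $l$-type $s$ and false at all points of $r$-type $t$.
Two types, in either order, are \emph{compatible} if they form a pair in $Z$.
For $s\in T_l$ and $t\in T_r$ put
\[
\theta_s=\bigwedge_{t':\,(s,t')\notin Z}\theta_{s,t'},\qquad
\theta_t=\bigwedge_{s':\,(s',t)\notin Z}\neg\theta_{s',t}.
\]
For either $d$ and every $s\in T_d$ we then have:
\begin{description}
\item[(Z1)] $\theta_s$ is a $d$-formula, true at all points of $d$-type $s$.
\item[(Z2)] If $\theta_s$ is true at some point of $\od$-type $t$, then $s$ and $t$ are compatible.
\end{description}
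For a demand $\delta$ of $s\in T_d$, take $\eta_{s,\delta}$ from Lemma~\ref{l:block}(2) with $\sigma=\sigma_d$.
Let $\iota_{s,\delta}$ be the result of substituting $\theta_{s'}$ for every type letter $s'$ in $\eta_{s,\delta}$.

\begin{lemma}\label{l:iota}
$\iota_{s,\delta}$ is a $d$-formula, true at all points of $d$-type $s$.
\end{lemma}
\begin{proof}
The first part holds by (Z1), since $\eta_{s,\delta}$ is negation-free.
Given a point of type $s$, take $(G,\lambda)$ and $h$ from Lemma~\ref{l:block}(1).
By (Z1), $\theta_{\lambda(v)}$ is true at $h(v)$ for all $v$.
Now apply Lemma~\ref{l:block}(2) to the restriction of $h$ to $G^{\sigma_d}$.
\qed
\end{proof}

An \emph{elimination step} is possible when there are compatible $s\in T_d$ and $t\in T_{\od}$ and a demand $\delta$ of $s$ such that $\iota_{s,\delta}$ is false at all points of $\od$-type $t$.
It removes this pair from $Z$ and records the separator $\iota_{s,\delta}$ if $d=l$, and $\neg\iota_{s,\delta}$ if $d=r$.
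The formulas $\theta_s$ and $\iota_{s,\delta}$ are then updated.
After at most $|T_l|\cdot|T_r|$ steps no further step is possible.
From now on all notation refers to this final stage.

\begin{definition}
The interpolant is $\theta=\bigvee\{\theta_s\mid s\in T_l,\ \phi\in c_s\}$.
\end{definition}

\section{Correctness of the interpolant}\label{s:correct}

\subsection{The vocabulary condition and $\phi\models\theta$}

By (Z1), $\theta$ is an $l$-formula.
A point satisfying $\phi$ has an $l$-type $s$ with $\phi\in c_s$, so it satisfies $\theta_s$ and hence $\theta$.

\subsection{Proof of $\theta\models\psi$}

The first lemma says that a demand of one side can be met in a way that the other side accepts.

\begin{lemma}\label{l:match}
Let $s\in T_d$ and $t\in T_{\od}$ be compatible, and let $\delta$ be a demand of $s$.
There is an $(s,\delta)$-block $(G,\lambda)$ with the following property.
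If $W$ is the substructure induced on the points that are $\Voc^-(\phi_{\od})$-visible from the source, then there is a map $\mu:W\to T_{\od}$ such that
\begin{enumerate}
\item $\mu(i)=t$;
\item $\lambda(v)$ and $\mu(v)$ are compatible for all $v\in W$;
\item $(W,\mu)$ is coherent with respect to $\phi_{\od}$.
\end{enumerate}
\end{lemma}
\begin{proof}
No elimination step is possible, so $\iota_{s,\delta}$ is true at a point $y$ of $\od$-type $t$ in some model $N$.
Lemma~\ref{l:block}(2) gives a block $(G,\lambda)$ and a homomorphism $g:G^{\sigma_d}\to N$ such that $g(i)=y$ and $\theta_{\lambda(v)}$ is true at $g(v)$ for all $v\in G^{\sigma_d}$.

All facts of $G$ have symbols in $\Voc^+(\phi_d)$.
Hence $W$ has the same points as $G^{\sigma_d}$, and its facts with symbols in $\Voc^-(\phi_{\od})$ are those of $G^{\sigma_d}$.
Let $\mu(v)$ be the $\od$-type of $g(v)$.
Then (1) is clear, (2) follows from (Z2), and (3) from Lemma~\ref{l:coh}(1).
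\qed
\end{proof}

\begin{lemma}\label{l:amalg}
If $s_0\in T_l$ and $t_0\in T_r$ are compatible, $\phi_l\in c_{s_0}$ and $\phi_r\in c_{t_0}$, then $\phi_l\wedge\phi_r$ is satisfiable.
\end{lemma}
\begin{proof}
We build an increasing sequence of finite structures $A$ over $\Sigma$, with subsets $D_l,D_r$ and maps $\lambda_d:D_d\to T_d$.
For both $d$ we maintain:
\begin{description}
\item[(I1)] $\lambda_l(x)$ and $\lambda_r(x)$ are compatible for all $x\in D_l\cap D_r$.
\item[(I2)] The substructure induced on $D_d$ is coherent under $\lambda_d$.
\item[(I3)] $D_d$ is $\Voc^-(\phi_d)$-closed.
\end{description}
We start with one point $x_0\in D_l\cap D_r$ without facts, and put $\lambda_l(x_0)=s_0$ and $\lambda_r(x_0)=t_0$.
Here (I2) holds by Lemma~\ref{l:coh}(1).

A \emph{task} is a triple $(d,x,\delta)$, where $x\in D_d$ and $\delta$ is a demand of $s=\lambda_d(x)$.
To perform it, we glue the source of a fresh copy of an $(s,\delta)$-block $(G,\lambda)$ to $x$.
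All points of the block are put into $D_d$, and $\lambda_d$ is extended by $\lambda$.
For side $d$ this preserves (I3), and it preserves (I2) by Lemma~\ref{l:coh}(3).
The choice of the block depends on $x$.

If $x\in D_{\od}$, we use the block of Lemma~\ref{l:match} for $s$ and $t=\lambda_{\od}(x)$.
We add the points of $W$ to $D_{\od}$ and extend $\lambda_{\od}$ by $\mu$.
Then (I1) holds by Lemma~\ref{l:match}(2).
The substructure on $D_{\od}$ grows by gluing on $(W,\mu)$, so (I2) holds by Lemma~\ref{l:coh}(3).
All new edges lie in the block, and $W$ is $\Voc^-(\phi_{\od})$-closed in the block, so (I3) holds.

If $x\notin D_{\od}$, we use any block, which exists by Lemma~\ref{l:block}(1), and leave $D_{\od}$ unchanged.
By (I3) this case does not arise when $\U\in\Ops$.
No new fact involves a point of $D_{\od}$, so the invariants are preserved.

Perform the tasks in an order in which each one is eventually treated, and let $A$, $D_d$, $\lambda_d$ be the unions over all stages.
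Then $D_d$ is $\Voc^-(\phi_d)$-closed.
Condition (a) of Lemma~\ref{l:truth} holds by (I2), Lemma~\ref{l:coh}(2) and (S2).
Condition (b) holds because the block of each task provides a homomorphism from a pattern of $\delta^\flat$ to $A^{\lambda_d}$.
So both $\phi_l$ and $\phi_r$ are true at $x_0$.
\qed
\end{proof}

Now suppose that $\theta\wedge\neg\psi$ is true at some point, and let $t_0$ be its $r$-type.
Some $\theta_{s_0}$ with $\phi\in c_{s_0}$ is true there, so $s_0$ and $t_0$ are compatible by (Z2).
By Lemma~\ref{l:amalg}, $\phi\wedge\neg\psi$ is satisfiable, contrary to $\phi\models\psi$.
This completes the proof of Theorem~\ref{t:main}.

\section{Deterministic PDL}

A model is \emph{deterministic} if every action is interpreted as a partial function; converses are not restricted.
We write $\models_{\mathrm{det}}$ for consequence over such models.
The next proof uses the familiar simulation of determinism by axioms $\dia a\xi\to[a]\xi$, cf.~\cite{BHP}.
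What matters here is that each side needs only its own axioms.

\begin{theorem}\label{t:det}
If $\phi\models_{\mathrm{det}}\psi$ in $\PDL$, then there is a $\PDL$ formula $\theta$ over $\Voc(\phi)\cap\Voc(\psi)$ with $\phi\models_{\mathrm{det}}\theta$ and $\theta\models_{\mathrm{det}}\psi$.
\end{theorem}
\begin{proof}
Let $\phi_l=\phi$ and $\phi_r=\neg\psi$, and let $A_d$ be the set of actions in $\phi_d$.
For a subformula $\delta=\dia\alpha\tau$ of $\phi_d$, read $\alpha;\tau?$ as a regular expression over actions and outermost tests, with language $L_\delta$.
This language has finitely many residuals $K=w^{-1}L_\delta$, and we identify each with a program over $\Voc(\phi_d)$ that denotes it.
Put
\[
\mathit{Det}_d=[(\textstyle\bigcup A_d)^*]\bigwedge_{a,K}\big(\dia a\dia K\top\to[a]\dia K\top\big),
\]
where $a\in A_d$ and $K$ ranges over all these residuals.
This formula is over $\Voc(\phi_d)$ and is valid on deterministic models.
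By Theorem~\ref{t:main} it therefore suffices to show $\phi\wedge\mathit{Det}_l\models\mathit{Det}_r\to\psi$.

Suppose that $\phi_l$, $\phi_r$, $\mathit{Det}_l$ and $\mathit{Det}_r$ are all true at $x_0$ in $M$.
We build a prefix-closed set $X$ of words of actions and a map $h:X\to M$, with $h(\varepsilon)=x_0$ and $(h(u),h(ua))\in R_a$ whenever $ua\in X$.
We view $X$ as a deterministic model with edges $a(u,ua)$, in which $u$ carries the letters of $h(u)$.

Start with $X=\{\varepsilon\}$.
A task consists of a word $u\in X\cap A_d^*$ and a diamond subformula $\delta$ of $\phi_d$ that is true at $h(u)$.
It asks that some word of $L_\delta$ be executable from $u$ in $X$, where tests are evaluated at the $h$-images in $M$.
We show that a finite extension of the current finite $X$ achieves this.

We move through pairs $(v,K)$ with $v\in X\cap A_d^*$ and $\dia K\top$ true at $h(v)$, starting from $(u,L_\delta)$.
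Choose a word of $K$ and an execution of it from $h(v)$ in $M$.
If the word contains no action, we are done.
Otherwise it begins with $wa$, where $w$ consists of tests.
If $va\notin X$, we attach a copy of the execution at $v$ and are done.
If $va\in X$, let $K'=(wa)^{-1}K$.
Then $h(v)$ satisfies $\dia a\dia{K'}\top$, so by $\mathit{Det}_d$ the point $h(va)$ satisfies $\dia{K'}\top$, and we continue with $(va,K')$.
As $X$ is finite, this process stops.

Perform all tasks in a fair order and take the union.
By induction, a subformula of $\phi_d$ is true at $u\in X\cap A_d^*$ iff it is true at $h(u)$.
For diamond formulas, one direction holds because $h$ preserves edges, and the other because the tasks have been performed.
So $\phi\wedge\neg\psi$ is true at $\varepsilon$, a contradiction.
\qed
\end{proof}

For the negative result we use a theorem of ten Cate \& Segoufin~\cite{tCS10}:
some regular language of finite labelled binary trees is not definable in FO(MTC), first-order logic with monadic transitive closure.
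The strategy of describing an automaton run twice is a standard one, cf.~\cite{GtC}.

\begin{theorem}\label{t:fail}
There are $\CPDL$ formulas with $\phi\models_{\mathrm{det}}\psi$ that have no Craig interpolant over deterministic models in any logic $\PDL(\Ops)$.
\end{theorem}
\begin{proof}
Take a deterministic bottom-up automaton for such a language.
It assigns the state $\Delta(b)$ to a leaf with label $b$, and the state $\Delta(b,j,k)$ to a node with label $b$ whose left and right children have states $j$ and $k$.
We view a tree as a deterministic model in which $a$ leads from child to parent, $\ell$ marks left children, $e$ marks leaves, and $p_b$ marks the label $b$.

For letters $q_k$ indexed by the states, let $\mathit{Acc}(q)$ be the disjunction of the $q_k$ with $k$ accepting.
Let $\mathit{Run}(q)$ say that the following hold everywhere along $(\conv a)^*$: some $p_b$ is true, at most one $q_k$ is true, and
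\[
e\wedge p_b\to q_{\Delta(b)},\qquad
p_b\wedge\dia{\conv a}(\ell\wedge q_j)\wedge\dia{\conv a}(\neg\ell\wedge q_k)\to q_{\Delta(b,j,k)}.
\]
A depth-first traversal is described by
\begin{gather*}
\mathit{dn}=(\conv a;\ell?)^*;e?,\qquad
\mathit{up}=(\neg\ell?;a)^*,\qquad
\mathit{nx}=\ell?;a;\conv a;\neg\ell?,\\
\mathit{Fin}=[a]\bot\wedge\dia{\mathit{dn};(\mathit{up};\mathit{nx};\mathit{dn})^*;\mathit{up}}[a]\bot .
\end{gather*}
The formula $\mathit{Fin}$ is true at the root of every finite binary tree.
With a second copy $q'$ of the state letters, put
\[
\phi=\mathit{Fin}\wedge\mathit{Run}(q)\wedge\mathit{Acc}(q),\qquad
\psi=\mathit{Run}(q')\to\mathit{Acc}(q').
\]

Let $\phi$ be true at $x$ in a deterministic model.
The points reachable from $x$ by $a$ and $\conv a$ form a tree with root $x$ and parent function $a$.
Define the \emph{grounded} points of this tree inductively: $e$-points are grounded, and so is every point with a grounded $\ell$-child and a grounded $\neg\ell$-child.
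Call $y$ \emph{good} if every $\neg\ell$-point $z\neq x$ on the path from $y$ to $x$ has a grounded sibling satisfying $\ell$.
The root is good.
The program $\mathit{dn}$ leads from good points to good grounded points, $\mathit{up}$ preserves being good and grounded, and $\mathit{nx}$ leads from good grounded points to good points.
The execution required by $\mathit{Fin}$ ends in $x$, so $x$ is grounded.
If $\mathit{Run}(q')$ is also true at $x$, then by induction every grounded point satisfies $q_k\wedge q_k'$ for some $k$.
At $x$ this $k$ is accepting.
Hence $\phi\models_{\mathrm{det}}\psi$.

Let $\theta$ be an interpolant; it contains no state letters.
In a finite binary tree, interpret both $q$ and $q'$ by the run of the automaton.
At the root, each of $\phi$ and $\psi$ is then true iff the tree is accepted, so the same holds for $\theta$.
But every formula of $\PDL(\Ops)$ translates into FO(MTC), a contradiction.
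\qed
\end{proof}

\section{Conclusions}

We proved Lyndon interpolation for $\PDL$, $\CPDL$, $\IPDL$, $\ICPDL$ and $\UNTC$ by a single argument, and derived Beth definability and a monotonicity theorem.
Over deterministic models, Craig interpolation holds for $\PDL$ and fails for $\CPDL$.

Our size bound covers only $\PDL$ and $\CPDL$, and counts repeated subexpressions once.
In the presence of intersection we use MSO types, which give no elementary bound.
Since satisfiability for $\UNTC$ is in \textsc{2ExpTime}~\cite{FF}, it is natural to ask whether a doubly exponential bound holds there.

\appendix

\section{Proof of the Erasure Lemma}\label{a:erase}

Let $\Ops\subseteq\{{}^\smile,\cap,\lp\}$.
If $\beta$ has no patterns, take $\eta=\bot$.
Otherwise we can remove all occurrences of $0$ from $\beta$ without changing its patterns, so we assume that every subprogram has a pattern.
Throughout this appendix, the facts with symbols outside $\sigma$ are deleted from all patterns. This commutes with the operations on graphs.

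Write $G_v$ for the substructure of $G$ induced on the points visible from $v$, so that $G^\sigma=G_i$.
Call $G$ \emph{linked} if $o\in G_i$ and \emph{broken} otherwise.
Call it \emph{returning} if $i\in G_o$.

\begin{lemma}\label{l:shape}
If a pattern $G$ is broken, then $G_i$ and $G_o$ are disjoint; in particular $G$ is not returning.
If $\Ops$ does not contain converse, then $G$ is returning iff $i=o$.
\end{lemma}
\begin{proof}
With converse, $G_i$ and $G_o$ are connected components.
Without converse, we show that $G$ is a gluing $G'\oplus G''$ at $o$, where $i\in G'$ and no edge of $G'$ leaves $o$.
Then $G_o\subseteq G''$, and a path from $i$ can enter $G''$ only at $o$, which gives both statements.

If $i=o$, let $G'$ be a single point.
For the pattern of an action, let $G''$ be a single point.
For $G;H$, use $G;H'$ and $H''$ if the source and target of $H$ differ, and $G'$ and $G''\oplus H$ otherwise.
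If $G\cap H$ has $i\neq o$, then so do $G$ and $H$, and we use $G'\cap H'$ and $G''\oplus H''$.
Patterns of iterations are iterated compositions.
\qed
\end{proof}

By induction on $\beta$ we define programs $f_\beta$ and $g_\beta$, a formula $e_\beta$, and a finite set $B_\beta$ of pairs of formulas.
All are negation-free and over $\sigma$.
They will have the following properties, where $G$ ranges over $\Pat(\beta)$ and arrows denote homomorphisms.
\begin{description}
\item[(E1)] $(x,y)\in R_{f_\beta}$ in $M$ iff some linked $G$ has $G_i\to M$ with $i\mapsto x$, $o\mapsto y$.
\item[(E2)] For $x\in M$ and $y\in N$, some $(\xi,\xi')\in B_\beta$ has $\xi$ true at $x$ and $\xi'$ true at $y$ iff some broken $G$ has $G_i\to M$ with $i\mapsto x$ and $G_o\to N$ with $o\mapsto y$.
\item[(E3)] $(y,x)\in R_{g_\beta}$ in $M$ iff some returning $G$ has $G_o\to M$ with $o\mapsto y$, $i\mapsto x$.
\item[(E4)] $e_\beta$ is true at $y$ in $M$ iff some non-returning $G$ has $G_o\to M$ with $o\mapsto y$.
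\end{description}
We always discard pairs with an unsatisfiable member.
Then (E2) implies that $\bigvee_{B_\beta}\xi$ is true at $x$ iff some broken $G$ has $G_i\to M$ with $i\mapsto x$.
(From left to right, choose $(N,y)$ satisfying $\xi'$; from right to left, take $N=G_o$.)
The symmetric statement holds for $\xi'$.
So the Erasure Lemma follows with
\[
\eta=\dia{f_\beta}\top\vee\bigvee_{(\xi,\xi')\in B_\beta}\xi .
\]

For programs $\pi$ and $\gamma$, abbreviate
$\pi\sqcap\gamma=(\pi\cap f_\gamma)\cup\bigcup_{(\zeta,\zeta')\in B_\gamma}(\zeta?;\pi;\zeta'?)$.
In the table, $(\xi,\xi')$ ranges over $B_\alpha$ and $(\zeta,\zeta')$ over $B_\gamma$.
\[
\begin{array}{l|l|l}
\beta & f_\beta & B_\beta\\\hline
p?,\ a\ \text{ in }\sigma & \beta & \emptyset\\
1,\ \text{or }p?\text{ with }p\notin\sigma & 1 & \emptyset\\
a\notin\sigma & 0 & \{(\top,\top)\}\\
\alpha\cup\gamma & f_\alpha\cup f_\gamma & B_\alpha\cup B_\gamma\\
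\alpha;\gamma & f_\alpha;f_\gamma & \{(\dia{f_\alpha}\zeta,\zeta')\}\cup\{(\xi,\dia{g_\gamma}\xi'\vee e_\gamma)\}\\
\alpha^* & f_\alpha^* & \{(\dia{f_\alpha^*}\xi,\ \dia{g_\alpha^*}(\xi'\vee e_\alpha))\}\\
\conv\alpha & \conv{f_\alpha} & \{(\xi',\xi)\}\\
\alpha\cap\gamma & (f_\alpha\sqcap\gamma)\cup(f_\gamma\sqcap\alpha) & \{(\xi\wedge\zeta,\ \xi'\wedge\zeta')\}\\
\lp(\alpha) & \lp(f_\alpha)\cup\bigcup(\xi\wedge\xi')? & \emptyset
\end{array}
\]
If $\Ops$ contains converse, then returning means linked.
We put $g_\beta=\conv{f_\beta}$ and let $e_\beta$ be the disjunction of the second members of $B_\beta$, so that (E3) and (E4) follow from (E1) and (E2).
Without converse we use the following table.
\[
\begin{array}{l|l|l}
\beta & g_\beta & e_\beta\\\hline
\text{tests and loops} & f_\beta & \bot\\
a & 0 & \top\\
\alpha\cup\gamma & g_\alpha\cup g_\gamma & e_\alpha\vee e_\gamma\\
\alpha;\gamma & g_\gamma;g_\alpha & e_\gamma\vee\dia{g_\gamma}e_\alpha\\
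\alpha^* & g_\alpha^* & \dia{g_\alpha^*}e_\alpha\\
\alpha\cap\gamma & (g_\alpha\sqcap\gamma)\cup(g_\gamma\sqcap\alpha) & e_\alpha\wedge e_\gamma
\end{array}
\]
Only operations from $\Ops$ are used.
Properties (E1)--(E4) are immediate for actions, tests, unions and converses.
For the other cases we describe the visible parts; the table entries transcribe these descriptions.

\begin{description}
\item[Composition and iteration.]
Consider $G=G^1;\dots;G^n$, in which consecutive factors share exactly one point.
If all factors are linked, then $G$ is linked, and $G_i$ is the chain of the parts $G^j_i$.
Otherwise $G$ is broken, and $G_i$ is this chain up to and including the first broken factor.
Symmetrically, if all factors are returning, then $G$ is returning, and $G_o$ is the chain of the parts $G^j_o$.
Otherwise $G$ is not returning, and $G_o$ is this chain from the last non-returning factor onwards.
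This gives (E1), (E3) and (E4).

For (E2), let $G^j$ be the first broken factor. It is not returning, by Lemma~\ref{l:shape}.
So the last non-returning factor is either $G^j$ or a later one.
In the first case $G^j_o$ is part of $G_o$, and is described by $\xi'$ (or by $\zeta'$, for the second factor of $\alpha;\gamma$).
In the second case the later factor is described by $e_\gamma$ or $e_\alpha$, and nothing is required of $G^j_o$.
When reading this case from formulas back to patterns, a suitable $G^j$ exists because $\xi'$ is satisfiable.

\item[Intersection.]
If $G$ and $H$ are both broken, then so is $G\cap H$. By Lemma~\ref{l:shape} its visible parts are $G_i\oplus H_i$ and $G_o\oplus H_o$, which gives (E2).
If $G$ is linked, then $G\cap H$ is linked, and the part visible from its source is formed from $G_i$ and $H_i\cup H_o$.
The latter equals $H_i$ if $H$ is linked. If $H$ is broken, it is a disjoint union with no edges between the two parts.
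These are the two alternatives in $f_\alpha\sqcap\gamma$.
Together with the symmetric case this gives (E1).

Without converse, $G\cap H$ is returning iff $G$ or $H$ has $i=o$, and the same description gives (E3).
If neither has $i=o$, then neither is returning, so the part visible from the target is $G_o\oplus H_o$. This gives (E4).

\item[Loop.]
The graph $\lp(G)$ is linked and returning.
Its visible part is $G_i\cup G_o$ with $i$ and $o$ identified, and we again distinguish whether $G$ is linked or broken.
\qed
\end{description}

\section{Proof of the size bound}\label{a:size}

Let $\Ops\subseteq\{{}^\smile\}$ and $n=|\phi|+|\psi|$, and assume that converse is applied only to actions.
Sections~\ref{s:itp} and~\ref{s:correct} use the second components of types, and the definition of coherence, only through Lemma~\ref{l:coh}(1)--(3) and Lemma~\ref{l:block}(2).
We give smaller types for which these statements still hold.

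For each basic subformula $\delta$ of $\chi\in\{\phi_l,\phi_r\}$, take a nondeterministic automaton $\mathcal A_\delta$ for the regular expression $\delta^\flat$.
It has $O(|\delta^\flat|)$ states, and its transitions are labelled by programs $a$, $\conv a$, $p?$ and $q_\tau?$.
These automata have $O(n)$ states in total.
Redefine the second component $\kappa$ of $\tp(M,x)$ as the set of those states, of the automata for negative $\delta$, from which some accepted word is executable at $x$ in $M^\chi$.
Then $|T|=2^{O(n)}$.
Call $(G,\lambda)$ coherent if, for every transition $k\xrightarrow{z}k'$ of these automata and every $(u,v)\in R_z$ in $G^\lambda$,
\[
k'\in\kappa_{\lambda(v)}\quad\text{implies}\quad k\in\kappa_{\lambda(u)} .
\]
For $z=q_\tau?$ this holds automatically, since every type is realised in a model.
So coherence is a condition on each single $\Sigma$-fact and the types of its points.
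Items (1) and (3) of Lemma~\ref{l:coh} follow at once.
For item (2), suppose that $\dia{\delta^\flat}\top$ holds at $u$ in $G^\lambda$, with $\delta$ negative.
Final states belong to every $\kappa_s$, so the initial state of $\mathcal A_\delta$ belongs to $\kappa_{\lambda(u)}$.
Then $\delta$ is true at the points of type $\lambda(u)$, and so $\neg\delta\notin c_{\lambda(u)}$.

The patterns of $\delta^\flat$ are the paths spelled by the words that $\mathcal A_\delta$ accepts.
Form an automaton whose states are pairs $(k,t)$ of a state of $\mathcal A_\delta$ and a type.
Its initial state pairs the initial state of $\mathcal A_\delta$ with $s$, and $(k,t)$ is final if $k$ is.
It has a transition $(k,t)\xrightarrow{z}(k',t')$ whenever $k\xrightarrow{z}k'$ and the following hold:
\begin{itemize}
\item if $z$ is a test, then $t=t'$;
\item if $z=q_\tau?$, then $\tau\in c_t$;
\item otherwise the fact contributed by $z$ satisfies the coherence condition for $t,t'$.
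\end{itemize}
The accepting runs of this automaton spell exactly the $(s,\delta)$-blocks.
For a block $G$, the graph $G^\sigma$ is the part of the path before the first edge with an action outside $\sigma$, with the letters outside $\sigma$ deleted.

Delete all states from which no final state is reachable.
If the symbol of $z$ lies in $\sigma$, relabel the transition $(k,t)\xrightarrow{z}(k',t')$ by $z;t'?$.
Relabel the other test transitions by $1$.
Redirect the other action transitions, with label $1$, to a new final state.
Kleene's construction gives a program $\gamma$ for the resulting automaton, with a number of distinct subexpressions polynomial in the size of the automaton.
Then $\eta_{s,\delta}=s\wedge\dia\gamma\top$ satisfies Lemma~\ref{l:block}(2) and has $2^{O(n)}$ distinct subexpressions.

Each elimination step adds at most the conjunctions $\theta_s$ and one substitution instance of some $\eta_{s,\delta}$, possibly negated, to the subexpressions already present.
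These are $2^{O(n)}$ new subexpressions, and there are $2^{O(n)}$ steps.
This proves Theorem~\ref{t:size}.
\qed

\end{document}
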